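\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{remarks}[proposition]{Remarks}

\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Amenable Groups and Conical Bicombings}
\author{Claude}
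\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an amenable group acting on a proper metric space with an invariant conical bicombing fixes a point at infinity or preserves a flat. This extends the theorem of Adams and Ballmann from CAT(0) spaces to Busemann spaces and to injective spaces. We deduce that amenable subgroups of Helly groups, and of all groups acting geometrically on such spaces, are finitely generated and virtually abelian.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Conical bicombings}
Let $X$ be a metric space. It is \emph{proper} if its closed balls are compact. We are interested in the following weak form of non-positive curvature, whose systematic study goes back to \cite{Lan13,DL15}.

\begin{definition}
A \emph{conical bicombing} on $X$ is a choice, for all $x,y\in X$, of a constant speed geodesic $\sigma_{xy}\colon[0,1]\to X$ from $x$ to $y$, such that $\sigma_{yx}(t)=\sigma_{xy}(1-t)$ and
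\begin{equation}\label{conical}
d(\sigma_{xy}(t),\sigma_{x'y'}(t))\leq(1-t)\,d(x,x')+t\,d(y,y').
\end{equation}
An isometry $g$ \emph{preserves} $\sigma$ if $g\circ\sigma_{xy}=\sigma_{gx\,gy}$ for all $x,y\in X$.
\end{definition}

There are two main families of examples. The first consists of \emph{Busemann spaces}, that is, geodesic spaces in which the distance between any two geodesics is a convex function. They include CAT(0) spaces and strictly convex normed spaces. The second consists of \emph{injective} metric spaces, the absolute $1$-Lipschitz retracts. In both cases there is a conical bicombing preserved by all isometries. For injective spaces this is \cite[Proposition 3.8]{Lan13}.

A bicombing is \emph{consistent} if subsegments of the chosen geodesics are again chosen geodesics. We never assume this.

\begin{definition}
A \emph{$\sigma$-ray} is an isometric embedding $\gamma\colon[0,\infty)\to X$ which is the pointwise limit of the unit speed parametrizations of $\sigma_{\gamma(0)x_k}$, for some sequence $x_k\to\infty$. Given a group $G$ of isometries, $\gamma$ is \emph{$G$-stable} if $\sup_t d(g\gamma(t),\gamma(t))<\infty$ for each $g\in G$. We say that $G$ \emph{fixes a point at infinity} if there is a $G$-stable $\sigma$-ray. A \emph{flat} is a subset of $X$ isometric to a finite dimensional normed space, possibly a point.
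\end{definition}

In a Busemann space every geodesic ray is a $\sigma$-ray, so we recover the usual notion of a fixed point in the visual boundary.

\subsection{Amenability}
A locally compact group is \emph{amenable} if each of its continuous affine actions on a non-empty compact convex set has a fixed point. Adams and Ballmann proved that an amenable group of isometries of a proper CAT(0) space fixes a point at infinity or preserves a Euclidean flat \cite{AB98}. The case of Hadamard manifolds had been treated in \cite{BS87}. Caprace and Lytchak replaced properness by finite telescopic dimension \cite{CL10}, and Caprace and Monod refined the theorem in \cite{CM13}.

These proofs rely on $1$-Lipschitz nearest point projections, on circumcenters at infinity and on product decompositions. Such tools are not available for conical bicombings, or even for Busemann spaces. Results are known there for small groups. Karlsson found an invariant metric functional for a single isometry \cite{Kar24}. Descombes and Lang proved a flat torus theorem for free abelian subgroups of groups acting geometrically, when the bicombing is consistent \cite{DL16}. As far as we know, it was open whether the Adams--Ballmann theorem holds for Busemann spaces or for injective spaces. We prove that it does.

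\begin{theorem}\label{main}
Let $X$ be a proper metric space with a conical bicombing $\sigma$. Let $G$ be an amenable locally compact group acting continuously on $X$ by isometries that preserve $\sigma$. Then $G$ fixes a point at infinity, or $G$ preserves a flat and acts cocompactly on it.
\end{theorem}

\begin{corollary}
The same alternative holds for every continuous isometric action of an amenable locally compact group on a proper Busemann space or on a proper injective space.
\end{corollary}

\begin{remarks}
\begin{enumerate}
\item No assumption of cocompactness, finite dimension or geodesic completeness is made on $X$.
\item Properness cannot be dropped: Basso constructed a bounded complete Busemann space with an isometry that has no fixed point \cite{Bas18}.
\item In a Busemann space geodesics are unique, so flats are convex. We do not claim that the flat is convex in general.
\end{enumerate}
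\end{remarks}

Part of our argument resembles the proof by Bader, Duchesne and L\'ecureux that amenable invariant random subgroups lie in the amenable radical \cite{BDL16}. Using support functions as coordinates, they regard convex sets as the points of a single compact convex space. An invariant random convex set then has a barycenter. Minimality of the action identifies this barycenter, and extremality identifies the random set itself. We use a similar argument with convex functions on $X$ in place of support functions (Lemma \ref{key}), and a second time with a random translate of a convex set (Lemma \ref{linear}). Averages of Busemann functions are also the starting point of \cite{AB98}, and averages of distance functions to convex sets appear in \cite{DGLL15} and \cite[\S5]{BDL16}. Here the averaging has to do more, since it replaces the splitting theorems. A concentration argument replaces the circumcenter at infinity.

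\subsection{Geometric actions}
An action of a discrete group is \emph{geometric} if it is isometric, proper and cocompact. A well-known consequence of \cite{AB98} is that amenable subgroups of CAT(0) groups are virtually abelian. We obtain the same conclusion in our setting.

\begin{theorem}\label{subgroups}
Let $\Gamma$ act geometrically on a proper metric space $X$, preserving a conical bicombing. There is an integer $m$ such that every amenable subgroup of $\Gamma$ is finitely generated, has an abelian subgroup of index at most $m$, and preserves a flat in $X$.
\end{theorem}

A \emph{Helly group} is a group acting geometrically on a connected graph in which every family of pairwise intersecting balls has a common vertex. Such a group acts geometrically on a proper injective space, namely the injective hull of the graph \cite{CCGHO25}. Weak Garside groups of finite type are Helly \cite{HO21}.

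\begin{corollary}
Amenable subgroups of Helly groups are finitely generated and virtually abelian. The same holds for weak Garside groups of finite type, and for groups acting geometrically on a proper Busemann space or on a proper injective space.
\end{corollary}

The groups in Theorem \ref{subgroups} are semihyperbolic, so their \emph{polycyclic} subgroups were known to be virtually abelian \cite{AlB95}; see also \cite{GS91}. For general amenable subgroups, the conclusion was known in subclasses that are CAT(0) or satisfy a Tits alternative, such as Artin groups of type FC \cite{MP20}.

\begin{corollary}\label{cstar}
Let $\Gamma$ be as in Theorem \ref{subgroups}. Then $\Gamma$ is $C^*$-simple if and only if it has no non-trivial normal subgroup which is finite or free abelian.
\end{corollary}

\begin{proof}
By Theorem \ref{subgroups}, the countable group $\Gamma$ has only countably many amenable subgroups. Such a group is $C^*$-simple if and only if its amenable radical is trivial \cite{BKKO17}. The radical is finitely generated and virtually abelian, so it has a characteristic free abelian subgroup of finite index.
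\end{proof}

\noindent
\textbf{Structure of the paper.} Section \ref{convex} introduces barycenters in $X$ and the compact convex space of convex functions on $X$. In Section \ref{infinity} we produce fixed points at infinity. Theorem \ref{main} is proved, in a more precise form, in Section \ref{flats}. Section \ref{discrete} deals with Theorem \ref{subgroups}.

\section{Barycenters and the space of convex functions}\label{convex}

From now on $X$ is a proper metric space with a conical bicombing $\sigma$ and a base point $o$. The locally compact group $G$ acts continuously on $X$ by isometries that preserve $\sigma$.

A subset of $X$ is \emph{convex} if it contains $\sigma_{xy}$ whenever it contains $x$ and $y$. A function $f\colon X\to\R$ is \emph{convex} if
\[\Delta_{x,y,t}(f):=(1-t)f(x)+tf(y)-f(\sigma_{xy}(t))\geq0\]
for all $x,y\in X$ and $t\in[0,1]$. It is \emph{affine} if all these numbers vanish. Sublevel sets of convex functions are convex. By \eqref{conical}, the distance to a non-empty convex set is a convex function, and so is $x\mapsto d(x,gx)$ for $g\in G$.

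Let $\Prob_c(X)$ be the set of compactly supported Borel probability measures on $X$. We endow it with the $1$-Wasserstein distance $W$. By Kantorovich duality, $W(\mu,\nu)$ is the supremum of $\int\varphi\dd\mu-\int\varphi\dd\nu$ over all $1$-Lipschitz functions $\varphi$. The following construction is due to Es-Sahib and Heinich \cite{EH99} and to Navas \cite{Nav13}; see \cite{DL16,Bas18} for bicombings. We recall it because we need the inequality in (2).

\begin{lemma}\label{bary}
There is a $G$-equivariant map $\beta\colon\Prob_c(X)\to X$ such that
\begin{enumerate}
\item $d(\beta(\mu),\beta(\nu))\leq W(\mu,\nu)$;
\item $f(\beta(\mu))\leq\int f\dd\mu$ for every Lipschitz convex function $f$, with equality if $f$ is affine.
\end{enumerate}
\end{lemma}

\begin{proof}
We first build symmetric equivariant maps $b_n\colon X^n\to X$ such that, for every Lipschitz convex $f$,
\[d(b_n(x),b_n(y))\leq\frac1n\sum_i d(x_i,y_i)\qquad\text{and}\qquad f(b_n(x))\leq\frac1n\sum_i f(x_i).\]
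Put $b_1(x)=x$ and $b_2(x_1,x_2)=\sigma_{x_1x_2}(1/2)$. For $n\geq3$, let $\Phi\colon X^n\to X^n$ replace each entry by the image under $b_{n-1}$ of the other entries. By induction, $\Phi$ moves each entry by at most the diameter of the tuple, and it divides this diameter by at least $n-1$. So the entries of $\Phi^k(x)$ converge to a common limit $b_n(x)$. The two inequalities hold because $\Phi$ increases neither $\sum_i d(x_i,y_i)$ nor $\sum_i f(x_i)$.

Let $\mu$ be finitely supported with rational weights. For large $N$ it is the empirical measure of an $N!$-tuple $x^N$, unique up to order. The points $b_{N!}(x^N)$ remain in a bounded set. Let $\beta(\mu)$ be their limit along a fixed non-principal ultrafilter. By Birkhoff's theorem on doubly stochastic matrices, the distance $W$ between the empirical measures of two tuples of equal length is realized by a permutation. Hence (1) holds for such measures, and so do (2) and equivariance. These measures are $W$-dense in $\Prob_c(X)$, and we extend $\beta$ by continuity.
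\end{proof}

Barycenters of large sets turn coarse estimates into exact ones. This is also how flats are found in \cite{DL16}. Let $E$ be a finite dimensional normed space. We call a Borel map $s_0\colon E\to X$ \emph{asymptotically short} if for each $\eta>0$ there is $c>0$ such that
\[d(s_0(v),s_0(w))\leq(1+\eta)\|v-w\|+c\qquad(v,w\in E).\]
Let $\lambda_{v,R}$ be the normalized Lebesgue measure on the ball of radius $R$ about $v$, and put $s_R(v)=\beta\big((s_0)_*\lambda_{v,R}\big)$.

\begin{lemma}\label{smoothing}
If $s_0$ is asymptotically short, then $\limsup_{R\to\infty}d(s_R(v),s_R(w))\leq\|v-w\|$ for all $v,w\in E$.
\end{lemma}

\begin{proof}
Fix $\eta$ and the corresponding $c$. Let $\varphi\colon X\to\R$ be $1$-Lipschitz and put $\psi=\varphi\circ s_0$. The function $\psi'(u)=\inf_{u'}\big(\psi(u')+(1+\eta)\|u-u'\|\big)$ is $(1+\eta)$-Lipschitz and satisfies $\psi-c\leq\psi'\leq\psi$. Therefore
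\[\int\psi\dd\lambda_{v,R}-\int\psi\dd\lambda_{w,R}\leq(1+\eta)\|v-w\|+c\,\|\lambda_{v,R}-\lambda_{w,R}\|,\]
where the last norm is the total variation. The right-hand side does not depend on $\varphi$, so it bounds $d(s_R(v),s_R(w))$. Let $R\to\infty$ and then $\eta\to0$.
\end{proof}

We denote by $\F(X)$ the set of $1$-Lipschitz convex functions on $X$ modulo additive constants. We represent each class by the function that vanishes at $o$. With the topology of pointwise convergence, which here is uniform convergence on compact sets, $\F(X)$ is a compact metrizable convex set. The group $G$ acts on it continuously and affinely by $f\mapsto f\circ g^{-1}$. The class of $f$ is fixed if and only if
\[f(gx)=f(x)+\chi_f(g)\qquad(g\in G,\ x\in X)\]
for some homomorphism $\chi_f\colon G\to\R$. In that case $|\chi_f(g)|\leq d(x,gx)$ for every $x$. We write $\A(X)\subseteq\F(X)$ for the closed subset of affine functions.

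\begin{remark}
When $X$ is a normed space with its linear bicombing, the positively homogeneous elements of $\F(X)$ are the support functions of the compact convex subsets of the dual unit ball. They form the space considered in \cite[\S2]{BDL16}. The role played there by an extreme point is played here by the face $\A(X)$.
\end{remark}

\begin{lemma}\label{key}
Assume that every $G$-fixed point of $\F(X)$ belongs to $\A(X)$. Then every $G$-invariant probability measure on $\F(X)$ is supported on $\A(X)$. If moreover $G$ is amenable, every non-empty closed invariant subset of $\F(X)$ meets $\A(X)$.
\end{lemma}

\begin{proof}
The barycenter $\bar f=\int f\dd\nu(f)$ of an invariant measure $\nu$ is fixed, hence affine. Each $\Delta_{x,y,t}$ is a non-negative continuous affine function on $\F(X)$, and its integral is $\Delta_{x,y,t}(\bar f)=0$. So it vanishes on $\supp\nu$. If $G$ is amenable, each non-empty closed invariant subset carries an invariant probability measure.
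\end{proof}

\section{Fixed points at infinity}\label{infinity}

We say that $f\in\F(X)$ \emph{descends linearly} if there are $c>0$ and points $y$ arbitrarily far from $o$ with $f(y)\leq-c\,d(o,y)$. In a CAT(0) space such a function has a unique direction of steepest descent. In our setting there can be many such directions, and we use amenability to select one.

We need the Efron--Stein inequality \cite[Theorem 3.1]{BLM13} in the following form. If a function of $n$ independent random variables changes by at most $\delta$ when one variable is changed, then its variance is at most $n\delta^2/2$. The use of concentration to produce fixed points goes back to Gromov and Milman \cite{GM83}.

\begin{proposition}\label{ray}
Assume that $G$ is amenable and that $f\in\F(X)$ is $G$-fixed and descends linearly. Then there is a $\sigma$-ray $\gamma$ issuing from $o$ such that $f(\gamma(t))\to-\infty$ and
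\[d(g\gamma(t),\gamma(t))\leq d(go,o)\qquad(g\in G,\ t\geq0).\]
\end{proposition}

\begin{proof}
Choose $c\in(0,1/2]$ such that $f(y)\leq-2c\,d(o,y)$ for arbitrarily distant points $y$. Consider pairs $(Q,n)$ with $Q\subseteq G$ finite and $n\geq1$, directed in the obvious way. For each pair we construct a random path.

By Reiter's condition \cite[Appendix G]{BHV08}, there is a compactly supported probability measure $\mu$ on $G$ with $\|g\mu-\mu\|\leq1/n^2$ for all $g\in Q$. Choose $y$ as above with $R=d(o,y)\geq n$ so large that $d(o,ho)\leq cR$ for all $h\in\supp\mu$. For such $h$ we have
\[d(o,hy)\leq2R\qquad\text{and}\qquad f(hy)=f(y)+\chi_f(h)\leq-cR.\]
Let $h_1,\dots,h_n$ be independent with law $\mu$, and put
\[x=\beta\Big(\frac1n\sum_{j=1}^n\delta_{h_jy}\Big).\]
By Lemma \ref{bary}(2), $d(o,x)\leq2R$ and $f(x)\leq-cR$. In particular $d(o,x)\geq cR$. For $z\in X$ and $t\geq0$, set $p_z(t)=\sigma_{oz}(\min(t/R,1))$. On $[0,R]$ the random path $p_x$ is a geodesic with speed in $[c,2]$, and convexity gives $f(p_x(t))\leq-ct$.

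The $2$-Lipschitz paths $[0,\infty)\to X$ starting at $o$ form a compact metrizable space. Passing to a subnet, we may assume that the law of $p_x$ converges to a probability measure $\theta$ on this space.

\smallskip
\emph{Claim}: $\theta$ is a Dirac mass.
\smallskip

Changing one of the $h_j$ moves $x$ by at most $4R/n$, by Lemma \ref{bary}(1). By \eqref{conical}, it moves $p_x(t)$ by at most $4t/n$. So for every $z\in X$ the variance of $d(z,p_x(t))$ is at most $8t^2/n$. In the limit, each of the continuous functions $p\mapsto d(z,p(t))$ has variance zero for $\theta$, and is thus constant on $\supp\theta$. These functions separate paths, which proves the claim.

Write $\theta=\delta_p$. Then $p$ is a limit of a sequence of paths $p_x$ with $R\to\infty$. Hence $p$ is a $\sigma$-ray traversed at a constant speed in $[c,2]$, and $f(p(t))\leq-ct$ for all $t$.

Fix $g\in G$ and $t\geq0$. We know that $p_x(t)\to p(t)$ in probability. By equivariance of $\beta$, the point $gx$ is obtained from $gh_1,\dots,gh_n$ in the same way as $x$ is obtained from $h_1,\dots,h_n$. As soon as $g\in Q$, the laws of $gx$ and $x$ therefore differ by at most $n\|g\mu-\mu\|\leq1/n$ in total variation. So $p_{gx}(t)\to p(t)$ in probability as well. Finally, with $u=\min(t/R,1)$,
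\[d(gp_x(t),p_{gx}(t))=d(\sigma_{go\,gx}(u),\sigma_{o\,gx}(u))\leq d(go,o).\]
In the limit we get $d(gp(t),p(t))\leq d(go,o)$. We take for $\gamma$ the unit speed parametrization of $p$.
\end{proof}

\begin{remark}
Proposition \ref{ray} is in effect a fixed point theorem for an isometric action on a bounded convex set of directions. For related results on weak*-compact convex sets, under the Radon--Nikod\'ym property or for elementary amenable groups, see \cite{Wis20} and \cite{Bor26}.
\end{remark}

\section{Invariant flats}\label{flats}

For the application to discrete groups we must allow fixed points at infinity that come from the center. We therefore prove the following statement. It contains Theorem \ref{main}, since its hypothesis is vacuous when $G$ fixes no point at infinity.

\begin{theorem}\label{center}
Assume that $G$ is amenable, with center $Z$, and that every $G$-stable $\sigma$-ray stays within bounded distance of the orbit $Zo$. Then $G$ preserves a flat and acts cocompactly on it.
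\end{theorem}

We keep these assumptions throughout the section. They do not depend on $o$, and they pass to non-empty closed convex invariant subsets of $X$. A $Z$-invariant Lipschitz function is bounded on bounded neighborhoods of $Zo$. Proposition \ref{ray} thus gives the following.
\begin{equation}\label{nodescent}
\text{If $f\in\F(X)$ is $G$-fixed and $\chi_f$ vanishes on $Z$, then $f$ does not descend linearly.}
\end{equation}

\begin{lemma}\label{minimal}
There is a minimal non-empty closed convex $G$-invariant subset of $X$.
\end{lemma}

\begin{proof}
By Zorn's lemma it suffices to show that a chain $(C_\alpha)$ of such subsets has non-empty intersection. Otherwise $d(o,C_\alpha)\to\infty$, by properness. The functions $f_\alpha=d(\cdot,C_\alpha)-d(o,C_\alpha)$ are $G$-invariant and belong to $\F(X)$. Let $f$ be a cluster point; it is $G$-invariant. For $t\leq d(o,C_\alpha)$, the function $f_\alpha$ takes the value $-t$ on the sphere of radius $t$ about $o$, as one sees on a geodesic from $o$ to a nearest point of $C_\alpha$. Spheres are compact, so the same holds for $f$ and every $t$. This contradicts \eqref{nodescent}.
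\end{proof}

We replace $X$ by such a minimal subset and choose $o$ in it. Looking at sublevel sets, we see that every continuous $G$-invariant convex function on $X$ is now constant.

\begin{lemma}\label{fixedaffine}
Every $G$-fixed point of $\F(X)$ is affine.
\end{lemma}

\begin{proof}
Let $f$ be fixed, and suppose first that $\chi_f$ vanishes on $Z$. If $\chi_f(g)<0$ for some $g$, then $f(g^no)=n\chi_f(g)$ while $d(o,g^no)\leq n\,d(o,go)$. So $f$ descends linearly, against \eqref{nodescent}. Hence $\chi_f=0$, and $f$ is constant.

For the general case, let $z\in Z$. The function $x\mapsto d(x,zx)$ is convex and $G$-invariant, so it is a constant $\tau(z)$. The barycenter of $\frac1n\sum_{j=0}^{n-1}\delta_{z^jo}$ is moved by $z$ a distance at most $d(o,z^no)/n$. Hence $d(o,z^no)=n\tau(z)$ for all $n\geq1$. It follows that the sequence $d(x,z^{-n}o)-n\tau(z)$ is non-increasing and bounded below. Its limit $b(x)$ is convex, $1$-Lipschitz, and satisfies $b(zx)=b(x)+\tau(z)$. The elements of $\F(X)$ that satisfy this last identity form a compact convex set, which is $G$-invariant because $z$ is central. By amenability it contains a $G$-fixed point.

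Consider the compact convex set
\[\Lambda=\{\chi_h|_Z;\ h\in\F(X)\text{ is $G$-fixed}\}\subseteq\R^Z.\]
We have just shown that $\max_{\chi\in\Lambda}\chi(z)=\tau(z)$. Since $\tau(z^{-1})=\tau(z)$, the support functions of $\Lambda$ and $-\Lambda$ agree on evaluations at elements of $Z$. On homomorphisms, a rational linear combination of evaluations is a positive multiple of a single evaluation. By continuity, the two support functions agree on all real linear combinations of evaluations. The Hahn--Banach theorem gives $\Lambda=-\Lambda$.

So for any fixed $f$ there is a fixed $h\in\F(X)$ with $\chi_h=-\chi_f$ on $Z$. By the first case $(f+h)/2$ is constant. As $f$ and $h$ are both convex, $f$ is affine.
\end{proof}

Let $V$ be the space of Lipschitz affine functions on $X$ modulo constants, normed by the Lipschitz constant. Its unit ball is $\A(X)$. Define
\[\pi\colon X\to V^*,\qquad\pi(x)(a)=a(x)-a(o).\]
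This map is $1$-Lipschitz and $\pi(\sigma_{xy}(t))=(1-t)\pi(x)+t\pi(y)$. The group $G$ acts on $V^*$ by the linear isometries $(\ell_gu)(a)=u(a\circ g)$. The map $\pi$ is equivariant for the affine isometric action $gu=\ell_gu+\pi(go)$. The next lemma says that affine functions see all the large scale geometry of $X$.

\begin{lemma}\label{asymptotic}
We have $\|\pi(x)\|/d(o,x)\to1$ as $x\to\infty$.
\end{lemma}

\begin{proof}
If not, there are $\kappa<1$ and a sequence $y_k\to\infty$ with
\begin{equation}\label{slow}
\limsup_k\ \|\pi(y_k)\|/d(o,y_k)\leq\kappa.
\end{equation}
Let $\mathcal H\subseteq\F(X)$ be the set of all limits of $d(\cdot,y_k)-d(o,y_k)$, for all sequences $y_k\to\infty$ satisfying \eqref{slow}. It is non-empty, and a diagonal argument shows that it is closed. It is invariant, because replacing $y$ by $gy$ changes both $d(o,y)$ and $\|\pi(y)\|$ by at most $d(o,go)$. By Lemmas \ref{key} and \ref{fixedaffine}, $\mathcal H$ contains an affine function $a$.

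Let $(y_k)$ be a sequence defining $a$, and let $z_k=\sigma_{oy_k}(1/d(o,y_k))$. We may assume that $z_k$ converges to some $z$. Then $a(z)=\lim\big(d(z_k,y_k)-d(o,y_k)\big)=-1$, so $\|\pi(z)\|\geq1$. On the other hand $\pi(z_k)=\pi(y_k)/d(o,y_k)$, so $\|\pi(z)\|\leq\kappa$. This is a contradiction.
\end{proof}

In particular, preimages of bounded sets under $\pi$ are bounded. Thus $E=\pi(X)$ is a closed convex subset of $V^*$ containing $0$, and its closed bounded subsets are compact. The action of $G$ on $E$ is continuous. Taking preimages, we see that $E$ has no proper non-empty closed convex invariant subset.

\begin{lemma}\label{linear}
The set $E$ is a finite dimensional linear subspace of $V^*$.
\end{lemma}

\begin{proof}
Let $K=\{u\in V^*;\ E+u\subseteq E\}=\{u\in V^*;\ \R_+u\subseteq E\}$ be the recession cone of $E$. It is a closed convex cone, contained in $E$ and invariant under the maps $\ell_g$. The subspace $L=K\cap-K$ has compact unit ball, so it is finite dimensional.

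We show that $K=L$. Let $u\in K$ and let $O$ be the closure of $\{\ell_gu;\ g\in G\}$. It is a compact metric space on which $G$ acts isometrically with a dense orbit. Hence it carries an invariant probability measure $\nu$ of full support. If $v$ has law $\nu$, then $E+v$ is an invariant random convex subset of $E$. Its barycenter is $E+\bar v$, where $\bar v=\int v\dd\nu(v)\in K$ is fixed by all $\ell_g$. This is a closed convex invariant subset of $E$, so $E+\bar v=E$ by minimality. That is, $\bar v\in L$. For every open neighborhood $U$ of $u$ in $O$ we get
\[\int_Uv\dd\nu(v)=\bar v-\int_{O\setminus U}v\dd\nu(v)\in-K.\]
Dividing by $\nu(U)$ and shrinking $U$ yields $u\in-K$. Thus $K=L$.

Next, $E$ lies within bounded distance of $L$. Otherwise, since $E+L=E$, there are $y_k\in E$ with $\|y_k\|=\dist(y_k,L)\to\infty$. A cluster point of $y_k/\|y_k\|$ then belongs to $K$ and is at distance $1$ from $L$, which is impossible. So the image of $E$ in $V^*/L$ is compact and convex, and $G$ fixes a point in it. By minimality $E$ is a single coset of $L$. As $0\in E$, we have $E=L$.
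\end{proof}

\begin{lemma}\label{cocompact}
The actions of $G$ on $E$ and on $X$ are cocompact. Moreover, for each $\eta>0$ there is $c>0$ such that $d(x,y)\leq(1+\eta)\|\pi(x)-\pi(y)\|+c$ for all $x,y\in X$.
\end{lemma}

\begin{proof}
Choose a Euclidean norm $|\cdot|$ on $E$ which is invariant under the compact group of linear isometries of $E$. Suppose there are points $v_k$ whose Euclidean distance $r_k$ to the orbit $G0$ tends to infinity. Translating by $G$, we may assume $|v_k|\leq r_k+1/k$. For $w\in G0$, the inequality $|w-v_k|\geq r_k$ reads
\[2\langle w,v_k\rangle\leq|w|^2+(|v_k|-r_k)(|v_k|+r_k).\]
Dividing by $|v_k|$, we find that $\langle w,e\rangle\leq0$ for any cluster point $e$ of $v_k/|v_k|$. So the closed convex hull of $G0$ lies in a half-space, contradicting minimality. Hence $G$ acts cocompactly on $E$. It acts cocompactly on $X$ because $\pi$ is proper and equivariant.

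For $x=o$ the inequality follows from Lemma \ref{asymptotic}. In general we move $x$ into a fixed ball about $o$ by an element of $G$, which only changes the constant $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{center}]
It suffices to find a $G$-equivariant $1$-Lipschitz section $s\colon E\to X$ of $\pi$. Indeed, $\pi$ is $1$-Lipschitz, so $s$ is then isometric, and $s(E)$ is the required flat.

We first ignore equivariance. The continuous proper surjection $\pi\colon X\to E$ has a Borel section $s_0$, which is asymptotically short by Lemma \ref{cocompact}. Define $s_R$ as in Lemma \ref{smoothing}. Affine functions commute with $\beta$, so $\pi(s_R(v))=\int w\dd\lambda_{v,R}(w)=v$. The fibers of $\pi$ are compact. Hence the maps $s_R$ have a pointwise cluster point as $R\to\infty$, and it is a $1$-Lipschitz section by Lemma \ref{smoothing}.

Now consider
\[\mathcal S=\Big\{(\theta_v)\in\prod_{v\in E}\Prob(\pi^{-1}(v));\ W(\theta_v,\theta_w)\leq\|v-w\|\text{ for all }v,w\in E\Big\}.\]
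This set is convex and compact for the product topology. It is non-empty by the previous paragraph. The group $G$ acts affinely on $\mathcal S$ by $(g\theta)_v=g_*\theta_{g^{-1}v}$, and the action is continuous because the elements of $\mathcal S$ are $1$-Lipschitz in $v$. By amenability there is a fixed point $\theta$. By Lemma \ref{bary}, $s(v)=\beta(\theta_v)$ is an equivariant $1$-Lipschitz section of $\pi$.
\end{proof}

\section{Amenable subgroups}\label{discrete}In this section $\Gamma$ acts geometrically on $X$ and preserves $\sigma$. For each $r\geq0$ the number
\[N(r)=\sup_{x\in X}\#\{g\in\Gamma;\ d(x,gx)\leq r\}\]
is finite. There is also an integer $D$ such that no ball of radius $2$ in $X$ contains more than $D$ points at mutual distances at least $1/2$. By the Riesz lemma, a normed space of dimension $k$ contains $k$ unit vectors at mutual distances at least $1$. So flats in $X$ have dimension at most $D$.

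We start with abelian subgroups. The flat torus theorem of \cite{DL16} assumes consistency, so we argue directly.

\begin{lemma}\label{abelian}
Every abelian subgroup $A$ of $\Gamma$ is finitely generated.
\end{lemma}

\begin{proof}
For $z\in A$ let $\tau(z)=\lim_n d(o,z^no)/n$. The function $\tau$ is subadditive on $A$, it satisfies $\tau(z^n)=|n|\tau(z)$, and $\tau(z)\leq d(x,zx)$ for all $x\in X$.

Given $z_1,\dots,z_q\in A$, let $\mu_n$ be the average of the Dirac masses at the points $z_1^{i_1}\cdots z_q^{i_q}o$, for $0\leq i_1,\dots,i_q<n$. Since $A$ is abelian, $W(z_j\mu_n,\mu_n)\leq d(o,z_j^no)/n$. For large $n$, each $z_j$ therefore moves $\beta(\mu_n)$ by at most $\tau(z_j)+1$. It follows that
\begin{equation}\label{count}
\#\{z\in A;\ \tau(z)\leq r\}\leq N(r+1).
\end{equation}

Let $A_0\simeq\Z^k$ be a subgroup of $A$, written additively. Then $\tau$ extends to a seminorm on $\R^k$. It is a norm: otherwise the infinitely many lattice points near a null line would violate \eqref{count}. We claim that $k\leq D$.

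The map $s_0(v)=\lfloor v\rfloor o$, with integer parts taken coordinatewise, is $A_0$-equivariant. Let us check that it is asymptotically short for $\tau$. There is $M$ such that $d(o,zo)\leq M\tau(z)$ on $A_0$. Given $\eta>0$, choose finitely many non-zero $z_i\in A_0$ such that the vectors $z_i/\tau(z_i)$ are $\eta$-dense in the unit sphere. Replacing them by multiples, we may assume $d(o,z_io)\leq(1+\eta)\tau(z_i)$. Any $z\in A_0$ can be written $z=nz_i+z'$ with $0\leq n\tau(z_i)\leq\tau(z)$ and $\tau(z')\leq\eta\tau(z)+\tau(z_i)$. Hence
\[d(o,zo)\leq(1+\eta+M\eta)\tau(z)+M\max_i\tau(z_i),\]
as required.

The maps $s_R$ of Lemma \ref{smoothing} are $A_0$-equivariant too. Let $v,w\in\Q^k$, and choose $n\geq1$ with $z=n(w-v)\in A_0$. Then
\[n\tau(w-v)\leq d(s_R(v),zs_R(v))\leq d(s_R(v),s_R(w))+d(s_R(w),s_R(v+z)).\]
By Lemma \ref{smoothing}, the upper limit of the last term is at most $(n-1)\tau(w-v)$. With the same lemma for the other inequality, we obtain $d(s_R(v),s_R(w))\to\tau(w-v)$. Apply this to $0$ and to $k$ rational vectors of norm less than $2$ at mutual distances greater than $1/2$. We get $k\leq D$.

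So $A$ has finite rank, and we take $A_0$ of maximal rank. The natural homomorphism $A\to A\otimes\Q=\Q^k$ preserves $\tau$. By \eqref{count} it has finite kernel and its image is discrete in $\R^k$. Hence $A$ is finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{subgroups}]
Let $H\leq\Gamma$ be amenable, and assume first that $H$ is finitely generated. Let $A$ be a maximal abelian subgroup of the centralizer of $H$ in $\Gamma$, and put $G=HA$. This group is a quotient of $H\times A$, so it is amenable. By Lemma \ref{abelian} it has a finite generating set $S$. By maximality, the centralizer of $G$ in $\Gamma$ is $A$. In particular $A$ is the center of $G$.

We verify the hypothesis of Theorem \ref{center} by the classical argument for centralizers in CAT(0) groups (see \cite{Rua01}). Let $\gamma$ be a $G$-stable $\sigma$-ray. Choose a compact set $B$ with $\Gamma B=X$, and write $\gamma(t)=g_tx_t$ with $g_t\in\Gamma$ and $x_t\in B$. For $s\in S$, the elements $g_t^{-1}sg_t$ move $x_t$ by a bounded amount. So the tuple $(g_t^{-1}sg_t)_{s\in S}$ takes only finitely many values. If it takes the same value at $t$ and $t'$, then $g_tg_{t'}^{-1}$ centralizes $G$ and thus lies in $A$. Hence the $g_t$ lie in finitely many cosets $Ag$, and $\gamma$ stays within bounded distance of $Ao$.

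By Theorem \ref{center}, $G$ acts geometrically on a flat, of dimension $k\leq D$. The kernel $F$ of this action has order at most $N(0)$. By the Mazur--Ulam theorem the action is affine, so it preserves a Euclidean metric. By Bieberbach's theorem, the translations in $G/F$ form a lattice $\Z^k$, and the quotient embeds as a finite subgroup of $\mathrm{GL}_k(\Z)$. The order of such a subgroup is bounded in terms of $k$.

Let $T$ be the group of elements of $G$ that centralize $F$ and act by translations. Its index in $G$ is bounded in terms of $D$ and $N(0)$. Commutators of elements of $T$ lie in the central subgroup $F\cap T$. So the center of $T$ contains $F\cap T$ and all $|F|$-th powers, and it has index at most $|F|^k$ in $T$. We conclude that $G$, and hence $H$, has an abelian subgroup of index at most some integer $m$ depending only on $D$ and $N(0)$. Moreover $H$ preserves a flat.

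Now let $H$ be an arbitrary amenable subgroup. For each finitely generated $H_0\leq H$, consider the actions of $H_0$ on $\{1,\dots,m\}$ in which the stabilizer of $1$ is abelian. By the above they form a non-empty finite set. Under restriction these sets form an inverse system, whose limit is non-empty. Thus $H$ has an abelian subgroup of index at most $m$. By Lemma \ref{abelian} this subgroup is finitely generated. So $H$ is finitely generated, and the first case applies.
\end{proof}

\end{document}
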